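\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Short proofs of the Michalowski--Rule--Staubach estimates for multilinear pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Michalowski, Rule and Staubach on multilinear pseudodifferential operators. The first is a pointwise bound by maximal functions for symbols with no spatial regularity. The second is a Lebesgue space bound for bilinear symbols of type $(\rho,\delta)$, which we obtain in the optimal open range of orders, by an argument valid for any number of functions. Both follow from one lemma, which consists of an integration by parts and the classical Hausdorff--Young inequality. We need no kernel estimates, symbolic calculus, almost orthogonality, multilinear interpolation or linear pseudodifferential theory.
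\end{abstract}

\section{Introduction}

By the work of R.~Coifman and Y.~Meyer \cite{CM} and of L.~Grafakos and R.~Torres \cite{GT}, multilinear operators with symbols in $S^0_{1,0}(n,N)$ are bounded on products of Lebesgue spaces. \'A.~B\'enyi and R.~Torres \cite{BT} found that this fails for $S^0_{0,0}(n,2)$. One is thus led to ask how negative the order of a symbol of type $\rho<1$ has to be.

N.~Michalowski, D.~Rule and W.~Staubach gave two answers in \cite{MRS}. Their Theorem~3.3 dominates an operator whose symbol is merely measurable in $x$ by a product of $L^{p_j}$ maximal functions. Its proof inserts piecewise defined weights against the kernel of each dyadic piece, splits the resulting integral into $2^N$ regions, and applies the mixed-norm Hausdorff--Young theorem of A.~Benedek and R.~Panzone \cite{BP}. Their Theorem~5.5 gives a Lebesgue space bound for smooth bilinear symbols. Its proof combines the symbolic calculus for transposes \cite{BMNT}, the $L^p$ theory of linear operators going back to C.~Fefferman \cite{F}, a further theorem on linear symbols with values in $L^p$, and interpolation.

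The second result has since been sharpened. \'A.~B\'enyi, F.~Bernicot, D.~Maldonado, V.~Naibo and R.~Torres \cite{BBMNT} took it as an input and enlarged the range of orders by interpolating symbol classes. S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS} extended it by developing the linear theory of rough operators. A.~Miyachi and N.~Tomita \cite{MT1,MT2} identified and reached the critical order. In \cite{MT2} a single dyadic piece is handled by two further decompositions of the symbol, a square function estimate and almost orthogonality. More recently, G.~Wang \cite{W} has treated $\delta>\rho$, and M.~Cao, B.~Du and K.~Yabuta \cite{CDY} have proved sparse bounds.

The argument closest to ours is that of T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT}, who settled the case $\rho=0$ for all $N$. The exponent $\kappa$ in Theorem~\ref{smooth} is theirs, and they too reduce matters to a convolution inequality in the frequency variables. They reach it by cutting the symbol into unit cubes, expanding each piece in a Fourier series, decomposing the coefficients in $x$, and invoking embedding theorems for Wiener amalgam spaces.

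Our aim is to show that a single dyadic decomposition and one elementary lemma are enough for both theorems of \cite{MRS}. We integrate by parts in such a way that each input function acquires a decaying weight, and then take absolute values \emph{on the Fourier transform side}. For the pointwise estimate the variables separate at once, so no mixed norms arise. For smooth symbols the same step bounds the Fourier transform of the localised output by an ordinary convolution, and all exponents are treated together.

The individual devices are not new. Replacing $\widehat u$ by the Fourier transform of $u$ times a rational weight is the idea behind I.~L.~Hwang's proof \cite{H} of the Calder\'on--Vaillancourt theorem. The resulting object is a short-time Fourier transform, a tool applied to multilinear operators in \cite{BGHO}, and discrete relatives of our estimate \eqref{size} for it appear in \cite{MT2,W}. Dilating the $k$th dyadic piece by $2^{k\rho}$ is standard. So is integrating a local estimate over the centre of the ball, as in \cite[Chapter~VI]{S} and \cite[Section~6]{MRS}. Our contribution is the direct argument obtained by combining them. We claim no new range of exponents, and we do not treat the critical order, which is also excluded in \cite{MRS}.

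Section~\ref{prelim} fixes notation and lists the classical facts we use. Section~\ref{rough} contains the lemma and Theorem~\ref{pointwise}, which is \cite[Theorem~3.3]{MRS}. In Section~\ref{smoothsec} we prove Theorem~\ref{smooth}, which contains \cite[Theorem~5.5]{MRS} as Corollary~\ref{bilinear}.

\section{Definitions, Notation and Classical Facts}\label{prelim}

Write $\Xi=(\xi_1,\dots,\xi_N)\in\R^{nN}$, $\langle\Xi\rangle=(1+|\Xi|^2)^{1/2}$ and $\widehat f(\xi)=\int f(y)e^{-iy\cdot\xi}\,dy$. For a symbol $a$ and an $N$-tuple $u=(u_1,\dots,u_N)$ of functions in the Schwartz class $\mathscr S(\R^n)$, put
\[
T_a(u)(x)=\int_{\R^{nN}}a(x,\Xi)\prod_{j=1}^N\widehat u_j(\xi_j)e^{ix\cdot\xi_j}\,d\Xi .
\]
As in \cite{MRS}, boundedness of $T_a$ means that the norm inequality in question holds for Schwartz functions, so that $T_a$ extends to their closure.

\begin{defi}\label{classes}
Let $m\in\R$ and $\rho,\delta\in[0,1]$. The class $S^m_{\rho,\delta}(n,N)$ consists of the smooth functions $a$ on $\R^n\times\R^{nN}$ such that
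\begin{equation}\label{symbol}
|\partial_\Xi^\alpha\partial_x^\beta a(x,\Xi)|\leq C_{\alpha,\beta}\langle\Xi\rangle^{m-\rho|\alpha|+\delta|\beta|}
\end{equation}
for all $\alpha$ and $\beta$. The class $L^\infty S^m_\rho(n,N)$ consists of the functions which are measurable in $x$, smooth in $\Xi$, and satisfy \eqref{symbol} for $\beta=0$ and all $\alpha$.
\end{defi}

One may impose the bounds for $L^\infty S^m_\rho(n,N)$ only for almost every $x$, as is done in \cite{MRS}. By continuity in $\Xi$, one exceptional null set then serves for all $\alpha$ and $\Xi$, and we take $a$ to be zero on it.

Let $B_R$ be the closed ball in $\R^n$ of radius $R$ about the origin, and $p'$ the exponent conjugate to $p$. Let $M$ be the Hardy--Littlewood maximal operator and $M_p(f)=M(|f|^p)^{1/p}$. We write $L^q_w=L^q(w\,dx)$. For $1<q<\infty$, a weight $w$ belongs to $A_q$ if
\[
\sup_{B}\Big(\frac1{|B|}\int_Bw\Big)\Big(\frac1{|B|}\int_Bw^{-1/(q-1)}\Big)^{q-1}<\infty,
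\]
where $B$ ranges over all balls. Throughout the paper,
\[
\omega(y)=(1+|y|^2)^{-n},\qquad \omega_\lambda(y)=\lambda^n\omega(\lambda y),\qquad P=\prod_{j=1}^N(1-\Delta_{\xi_j})^n .
\]
Note that $0<\omega\leq1$ and $\|\omega_\lambda\|_{L^1}=\|\omega\|_{L^1}<\infty$.

Besides H\"older's inequality, we use Young's inequality $\|f*g\|_{L^p}\leq\|f\|_{L^1}\|g\|_{L^p}$ for $1\leq p\leq\infty$, and the Hausdorff--Young inequality, which says that the Fourier transform and its inverse are bounded from $L^p(\R^n)$ to $L^{p'}(\R^n)$ for $1\leq p\leq2$. Theorem~\ref{pointwise} also needs two textbook properties of $M$; see \cite[Chapters II and V]{S}.

\begin{thm}\label{maximal}
$(i)$ For all $\lambda>0$ we have $\omega_\lambda*|f|\leq\|\omega\|_{L^1}M(f)$ everywhere.

$(ii)$ If $1<q<\infty$ and $w\in A_q$, then $M$ is bounded on $L^q_w$.
\end{thm}

It remains to set up the dyadic decomposition. Take $\varphi_0\in C^\infty(\R^{nN})$ equal to one for $|\Xi|\leq1$ and to zero for $|\Xi|\geq2$. Let $\varphi_k(\Xi)=\varphi_0(2^{-k}\Xi)-\varphi_0(2^{1-k}\Xi)$ for $k\geq1$, and $a_k=a\varphi_k$ for $k\geq0$. By dominated convergence, $T_a(u)=\sum_{k\geq0}T_{a_k}(u)$ pointwise. Given $k\geq0$ and $z\in\R^n$, set
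\begin{equation}\label{scaling}
\begin{gathered}
\lambda=2^{k\rho},\qquad R=2^{k(1-\rho)+1},\\
b(x,\Xi)=2^{-km}a_k(z+x/\lambda,\lambda\Xi),\qquad v_j(y)=u_j(z+y/\lambda).
\end{gathered}
\end{equation}
Then $\widehat v_j(\xi)=\lambda^ne^{i\lambda z\cdot\xi}\,\widehat u_j(\lambda\xi)$, and changes of variables give
\begin{equation}\label{identities}
T_{a_k}(u)(z+x/\lambda)=2^{km}\,T_b(v)(x),\qquad \|v_j\|_{L^p_\omega}=(\omega_\lambda*|u_j|^p)(z)^{1/p}.
\end{equation}
The symbol $b$ vanishes for $|\Xi|>R$. On the support of $\varphi_k$, the quantity $\langle\Xi\rangle$ is comparable to $2^k$ and $|\partial^\alpha\varphi_k|\lesssim2^{-k|\alpha|}\leq\lambda^{-|\alpha|}$. The Leibniz rule therefore shows that
\begin{equation}\label{bounded}
|\partial_\Xi^\alpha\partial_x^\beta b(x,\Xi)|\lesssim1 .
\end{equation}
This holds for $\beta=0$ if $a\in L^\infty S^m_\rho(n,N)$, and for every $\beta$ if $a\in S^m_{\rho,\delta}(n,N)$ with $\delta\leq\rho$.

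Constants implied by $\lesssim$ may depend on $n$, $N$, $m$, $\rho$, the exponents, the weights and finitely many of the $C_{\alpha,\beta}$, but never on $k$, $z$ or $u$. We shall use \eqref{bounded} only for $|\alpha|\leq2nN$ and $|\beta|\leq2n$.

\section{An integration by parts and the pointwise estimate for symbols in $L^\infty S^m_\rho(n,N)$}\label{rough}

Both theorems rest on the next lemma.

\begin{lem}\label{key}
Let $R>0$, $v_1,\dots,v_N\in\mathscr S(\R^n)$ and $F_j=\mathbf 1_{B_R}\,|\widehat{\omega v_j}|$. If $h\in C^\infty(\R^{nN})$ vanishes for $|\Xi|>R$, then
\begin{equation}\label{parts}
\Big|\int h(\Xi)\prod_{j=1}^N\widehat v_j(\xi_j)\,d\Xi\Big|\leq\int|Ph(\Xi)|\prod_{j=1}^NF_j(\xi_j)\,d\Xi .
\end{equation}
Moreover, for $p,t\in[1,2]$,
\begin{equation}\label{size}
\|F_j\|_{L^t}\lesssim R^{n(\frac1p-\frac1{t'})}\|v_j\|_{L^p_\omega}.
\end{equation}
\end{lem}

\begin{proof}
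Since $v_j=(1+|y|^2)^n\omega v_j$, we have $\widehat v_j=(1-\Delta)^n\widehat{\omega v_j}$. Integrating by parts moves these derivatives onto $h$. This gives \eqref{parts}, because $Ph$ vanishes unless every $\xi_j$ lies in $B_R$. As $t\leq2\leq p'$, the H\"older and Hausdorff--Young inequalities give
\[
\|F_j\|_{L^t}\leq|B_R|^{\frac1t-\frac1{p'}}\|\widehat{\omega v_j}\|_{L^{p'}}\lesssim R^{n(\frac1p-\frac1{t'})}\|\omega v_j\|_{L^p},
\]
and \eqref{size} follows from $\omega^p\leq\omega$.
\end{proof}

We can now prove the first main theorem of \cite{MRS}.

\begin{thm}\label{pointwise}
Suppose that $0\leq\rho\leq1$, $p_1,\dots,p_N\in[1,2]$ and $m<n(\rho-1)\sum_{j=1}^N1/p_j$. If $a\in L^\infty S^m_\rho(n,N)$, then
\begin{equation}\label{pw}
|T_a(u)(z)|\lesssim\prod_{j=1}^NM_{p_j}(u_j)(z)\qquad\text{for all }z\in\R^n .
\end{equation}
Suppose in addition that $p_j<q_j\leq\infty$ and $1/r=\sum_{j=1}^N1/q_j$. Let $w_j\in A_{q_j/p_j}$ when $q_j<\infty$, and $w_j\equiv1$ when $q_j=\infty$. Then $T_a$ is bounded from $L^{q_1}_{w_1}\times\dots\times L^{q_N}_{w_N}$ to $L^r_\mu$, where $\mu=\prod_{j=1}^Nw_j^{r/q_j}$ $($and $\mu\equiv1$ if $r=\infty)$.
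\end{thm}

\begin{proof}
Fix $k$ and $z$, and use the notation \eqref{scaling}. Apply \eqref{parts} to $h=b(0,\cdot)$, for which $|Ph|\lesssim1$ by \eqref{bounded}, and then \eqref{size} with $t=1$:
\[
|T_{a_k}(u)(z)|=2^{km}|T_b(v)(0)|\lesssim2^{km}\prod_{j=1}^N\|F_j\|_{L^1}\lesssim2^{km}\prod_{j=1}^NR^{n/p_j}\|v_j\|_{L^{p_j}_\omega}.
\]
By \eqref{identities} and Theorem~\ref{maximal}$(i)$, $\|v_j\|_{L^{p_j}_\omega}\lesssim M_{p_j}(u_j)(z)$. The remaining factor is a constant multiple of $2^{k(m+n(1-\rho)\sum_j1/p_j)}$, which is summable over $k\geq0$. This proves \eqref{pw}. H\"older's inequality now gives
\[
\|T_a(u)\|_{L^r_\mu}\lesssim\prod_{j=1}^N\big\|M(|u_j|^{p_j})\big\|_{L^{q_j/p_j}_{w_j}}^{1/p_j}\lesssim\prod_{j=1}^N\|u_j\|_{L^{q_j}_{w_j}},
\]
where the last step uses Theorem~\ref{maximal}$(ii)$ when $q_j<\infty$ and is trivial when $q_j=\infty$.
\end{proof}

\section{A local estimate and the boundedness of operators with symbols in $S^m_{\rho,\delta}(n,N)$}\label{smoothsec}

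So far we have applied Lemma~\ref{key} to the value of $T_b(v)$ at the origin. When the symbol is smooth in $x$, we cut $T_b(v)$ off near the origin and apply the lemma to the Fourier transform instead. This gains a factor $R^{-n/s}$ in $L^s$.

\begin{lem}\label{local}
Let $b$ be smooth, vanish for $|\Xi|>R$, and satisfy \eqref{bounded} for all $\alpha$ and $\beta$. Then, for $p_1,\dots,p_N\in[1,2]$, $s\in[2,\infty]$ and $v_1,\dots,v_N\in\mathscr S(\R^n)$,
\[
\|T_b(v)\|_{L^s(B_1)}\lesssim R^{-n/s}\prod_{j=1}^NR^{n/p_j}\|v_j\|_{L^{p_j}_\omega}.
\]
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^n)$ equal to one on $B_1$, and let $G=\chi\,T_b(v)$. Write $\theta=\xi_1+\dots+\xi_N-\zeta$. By Fubini's theorem,
\[
\widehat G(\zeta)=\int h_\zeta(\Xi)\prod_{j=1}^N\widehat v_j(\xi_j)\,d\Xi,\qquad\text{where}\quad h_\zeta(\Xi)=\int\chi(x)b(x,\Xi)e^{ix\cdot\theta}\,dx .
\]
By the Leibniz rule, $Ph_\zeta(\Xi)$ is a fixed linear combination of the integrals
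\[
\int x^\gamma\chi(x)\,\partial_\Xi^\alpha b(x,\Xi)\,e^{ix\cdot\theta}\,dx
=\omega(\theta)\int(1-\Delta_x)^n\big[x^\gamma\chi(x)\,\partial_\Xi^\alpha b(x,\Xi)\big]e^{ix\cdot\theta}\,dx
\]
with $|\alpha|+|\gamma|\leq2nN$. Since $\chi$ has compact support, \eqref{bounded} gives $|Ph_\zeta(\Xi)|\lesssim\omega(\theta)$, uniformly in $\zeta$ and $\Xi$. Hence \eqref{parts} yields
\[
|\widehat G|\lesssim\omega*F_1*\dots*F_N .
\]
By the Hausdorff--Young and Young inequalities,
\[
\|G\|_{L^s}\lesssim\|\widehat G\|_{L^{s'}}\lesssim\|F_1\|_{L^{s'}}\prod_{j=2}^N\|F_j\|_{L^1}.
\]
To finish, apply \eqref{size} with $t=s'$ to $F_1$ and with $t=1$ to the other factors.
\end{proof}

\begin{thm}\label{smooth}
Let $0\leq\delta\leq\rho\leq1$, $q_1,\dots,q_N\in[1,\infty]$ and $1/r=\sum_{j=1}^N1/q_j$, and put
\[
\kappa=\sum_{j=1}^N\max\Big\{\frac1{q_j},\frac12\Big\}-\min\Big\{\frac1r,\frac12\Big\}.
\]
If $a\in S^m_{\rho,\delta}(n,N)$ and $m<n(\rho-1)\kappa$, then $T_a$ is bounded from $L^{q_1}\times\dots\times L^{q_N}$ to $L^r$.
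\end{thm}

\begin{proof}
Take $p_j=\min\{q_j,2\}$ and $s=\max\{r,2\}$, so that $\kappa=\sum_j1/p_j-1/s$, and let $\varepsilon=n(\rho-1)\kappa-m>0$. Apply Lemma~\ref{local} to the $b$ and $v$ of \eqref{scaling}. Since $r\leq s$, H\"older's inequality on $B_1$ and \eqref{identities} give
\[
\|T_{a_k}(u)(z+\cdot/\lambda)\|_{L^r(B_1)}\lesssim2^{km}\|T_b(v)\|_{L^s(B_1)}\lesssim2^{-k\varepsilon}\prod_{j=1}^N(\omega_\lambda*|u_j|^{p_j})(z)^{1/p_j}.
\]
Now take the $L^r$ norm in $z$. The left-hand side becomes $|B_1|^{1/r}\|T_{a_k}(u)\|_{L^r}$, by Fubini's theorem if $r<\infty$ and trivially if $r=\infty$. On the right we use H\"older's inequality and then Young's inequality, which applies because $q_j/p_j\geq1$. We obtain
\[
\|T_{a_k}(u)\|_{L^r}\lesssim2^{-k\varepsilon}\prod_{j=1}^N\big\|\omega_\lambda*|u_j|^{p_j}\big\|_{L^{q_j/p_j}}^{1/p_j}\lesssim2^{-k\varepsilon}\prod_{j=1}^N\|u_j\|_{L^{q_j}}.
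\]
As $\|\cdot\|_{L^r}^{\min\{r,1\}}$ is subadditive, summing over $k\geq0$ completes the proof.
\end{proof}

The second main theorem of \cite{MRS} is a special case. The hypothesis $\delta<1$ made there is not needed.

\begin{cor}\label{bilinear}
Suppose that $0\leq\delta\leq\rho\leq1$, that $p,q,r\in[1,\infty]$ satisfy $1/r=1/p+1/q$, and that
\begin{equation}\label{order}
m<n(\rho-1)\max\Big\{\frac12,\ \frac2p-\frac12,\ \frac2q-\frac12,\ \frac32-\frac2r\Big\}.
\end{equation}
Then every $a\in S^m_{\rho,\delta}(n,2)$ satisfies $\|T_a(f,g)\|_{L^r}\lesssim\|f\|_{L^q}\|g\|_{L^p}$.
\end{cor}

\begin{proof}
The non-negative numbers $1/p$, $1/q$ and $1/r'$ have sum one, so at most one of them exceeds $1/2$. Therefore
\[
\kappa=\max\Big\{\frac1p,\frac12\Big\}+\max\Big\{\frac1q,\frac12\Big\}+\max\Big\{\frac1{r'},\frac12\Big\}-1=\max\Big\{\frac12,\frac1p,\frac1q,\frac1{r'}\Big\}.
\]
The maximum in \eqref{order} equals $2\kappa-1/2$, which is at least $\kappa$. Since $\rho\leq1$, it follows that $m<n(\rho-1)\kappa$, and Theorem~\ref{smooth} applies.
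\end{proof}

The same formula for $\kappa$ shows that Theorem~\ref{smooth} also gives the larger range of orders in \cite[Theorem~2(i)]{BBMNT}. For $N=2$ and $\delta=\rho<1$, the threshold $n(\rho-1)\kappa$ cannot be raised, by \cite[Proposition~1.1]{MT2}.

\begin{thebibliography}{99}

\bibitem{BP} A.~Benedek and R.~Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BBMNT} \'A.~B\'enyi, F.~Bernicot, D.~Maldonado, V.~Naibo and R.~H.~Torres, \emph{On the H\"ormander classes of bilinear pseudodifferential operators II}, Indiana Univ. Math. J. \textbf{62} (2013), 1733--1764; arXiv:1112.0486.

\bibitem{BGHO} \'A.~B\'enyi, K.~Gr\"ochenig, C.~Heil and K.~Okoudjou, \emph{Modulation spaces and a class of bounded multilinear pseudodifferential operators}, J. Operator Theory \textbf{54} (2005), 387--399.

\bibitem{BMNT} \'A.~B\'enyi, D.~Maldonado, V.~Naibo and R.~H.~Torres, \emph{On the H\"ormander classes of bilinear pseudodifferential operators}, Integral Equations Operator Theory \textbf{67} (2010), 341--364.

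\bibitem{BT} \'A.~B\'enyi and R.~H.~Torres, \emph{Almost orthogonality and a class of bounded bilinear pseudodifferential operators}, Math. Res. Lett. \textbf{11} (2004), 1--11.

\bibitem{CDY} M.~Cao, B.~Du and K.~Yabuta, \emph{Multi-scale analysis for multilinear operators}, preprint (2026), arXiv:2610.16088.

\bibitem{CM} R.~R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57}, Soci\'et\'e Math\'ematique de France, Paris, 1978.

\bibitem{F} C.~Fefferman, \emph{$L^p$ bounds for pseudo-differential operators}, Israel J. Math. \textbf{14} (1973), 413--417.

\bibitem{GT} L.~Grafakos and R.~H.~Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{H} I.~L.~Hwang, \emph{The $L^2$-boundedness of pseudodifferential operators}, Trans. Amer. Math. Soc. \textbf{302} (1987), 55--76.

\bibitem{KMT} T.~Kato, A.~Miyachi and N.~Tomita, \emph{Boundedness of multilinear pseudo-differential operators with symbols in the H\"ormander class $S_{0,0}$}, J. Funct. Anal. \textbf{282} (2022); arXiv:2105.14667.

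\bibitem{MRS} N.~Michalowski, D.~J.~Rule and W.~Staubach, \emph{Multilinear pseudodifferential operators beyond Calder\'on--Zygmund theory}, J. Math. Anal. Appl. \textbf{414} (2014), 149--165. Theorem numbers refer to arXiv:1206.4712.

\bibitem{MT1} A.~Miyachi and N.~Tomita, \emph{Calder\'on--Vaillancourt-type theorem for bilinear operators}, Indiana Univ. Math. J. \textbf{62} (2013), 1165--1201.

\bibitem{MT2} A.~Miyachi and N.~Tomita, \emph{Bilinear pseudo-differential operators with exotic symbols}, Ann. Inst. Fourier (Grenoble) \textbf{70} (2020), 2737--2769; arXiv:1801.06744.

\bibitem{RS} S.~Rodr\'iguez-L\'opez and W.~Staubach, \emph{Estimates for rough Fourier integral and pseudodifferential operators and applications to the boundedness of multilinear operators}, J. Funct. Anal. \textbf{264} (2013); arXiv:1304.0656.

\bibitem{S} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

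\bibitem{W} G.~Wang, \emph{Weighted and unweighted regularity of bilinear pseudo-differential operators with symbols in general H\"ormander classes}, preprint (2026), arXiv:2604.09013.

\end{thebibliography}

\end{document}
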